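\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\calclayout
\numberwithin{equation}{section}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\n}[1]{\Vert #1\Vert}
\newcommand{\dt}{\frac{d}{dt}}
\newcommand{\Ut}{\tilde U}
\newcommand{\ut}{\tilde u}
\newcommand{\bt}{\tilde b}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\gp}{\nabla^\perp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{system}[theorem]{System}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Velocity-only data assimilation for the 2D MHD]{Continuous data assimilation for the magnetohydrodynamic equations in 2D using the velocity field alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

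\begin{document}
\begin{abstract}
We prove that coarse measurements of the velocity, with no magnetic data, recover a solution of the 2D magnetohydrodynamic (MHD) equations exponentially fast from any initial guess. This answers a question of Biswas, Hudson, Larios and Pei. If $R$ is the Reynolds number of the solution, the resolution $h\sim R^{-1}$ suffices for Fourier modes and volume elements, and $h\sim R^{-2}$ suffices for general type 1 interpolants. Both orders are optimal. In terms of the Grashof number $G$, an adaptive version of the algorithm uses $O(G^2)$ velocity modes on time average. For nodal data, we improve the known resolution $G^{-6}e^{-CG^4}$ to $e^{-C(1+G)}$. Finally, we identify exactly which sets of components of the velocity and magnetic fields suffice for nudging.
\end{abstract}
\maketitle

\section{Introduction}

A forecast for a conducting fluid, whether in the solar atmosphere, a planetary core or a liquid metal experiment, must start from an estimate of two coupled fields. The velocity and the magnetic field are measured by different instruments, on coarse grids, and sometimes only one of them is accessible. One would therefore like to know which measurements are enough to reconstruct both.

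Azouani, Olson and Titi \cite{AOT14} gave a rigorous framework for such questions, in which the data enter the equations through a feedback, or nudging, term. Often only part of the state has to be observed. One velocity component suffices for the 2D Navier--Stokes equations \cite{FLT16} (see \cite{Gan26} for components in variable directions), and the velocity suffices for 2D B\'enard convection \cite{FJT15}. Biswas, Hudson, Larios and Pei \cite{BHLP18} studied the 2D MHD equations with data on both fields $u$ and $b$, on the components $u_1$ and $b_1$, or on one Els\"asser variable $u\pm b$. They pointed out that data on $b$ alone cannot be expected to suffice, and left the case of $u$ alone open \cite[Section 5]{BHLP18}. Computations by Hudson and Jolly \cite{HJ19} indicated that velocity data are enough, but we know of no proof. The obstacle is the stretching term in the induction equation. Its contribution to the energy of the error is quadratic in the magnetic error, which the feedback does not damp.

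In this paper we answer the question affirmatively. We add to the energy a large multiple of the squared error in the magnetic potential, which is transported without stretching. This is the structure behind Zeldovich's antidynamo theorem \cite{Zel57}. Theorems \ref{thm u} and \ref{thm proj} give global exponential convergence, at resolutions which Theorem \ref{thm sharp} shows to be optimal in terms of the Reynolds number. In Theorem \ref{thm adapt}, the algorithm chooses its own parameters, and needs on average $O(G^2)$ modes of $u$, or of $(u_1,b_1)$. This is the number required in \cite{BHLP18} when all four components are observed. Theorem \ref{thm T2} treats type 2 interpolants and every combination $u+\sigma b$. It also covers the abridged algorithms of \cite{BHLP18}, and replaces the resolution $G^{-6}e^{-CG^4}$ of \cite[Theorem 3.8]{BHLP18} by $e^{-C(1+G)}$. Theorem \ref{thm class} lists the sets of components which suffice. In particular, one velocity component does not. Determining modes, volume elements and nodes for the velocity are obtained in Theorem \ref{thm det}.

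\subsection{Background on Data Assimilation}
Suppose that a solution of $\dot Y=\Phi(Y)$ is known only through $I_hY(t)$, where $I_h$ is a linear operator representing measurements at resolution $h$. Nudging consists of solving
\[
\dot{\tilde Y}=\Phi(\tilde Y)+\mu I_h(Y-\tilde Y)
\]
with a gain $\mu>0$ and a guessed initial value. We say that $I_h$ is of \emph{type 1} if
\begin{equation}\label{I1}
\n{\phi-I_h\phi}_{L^2}\le h\n{\nabla\phi}_{L^2}\qquad(\phi\in H^1),
\end{equation}
and of \emph{type 2} if
\begin{equation}\label{I2}
\n{\phi-I_h\phi}_{L^2}\le h\n{\nabla\phi}_{L^2}+h^2\n{\Delta\phi}_{L^2}\qquad(\phi\in H^2).
\end{equation}
The usual constants have been absorbed in $h$, and $I_h$ acts on vector fields unless stated otherwise. The projection $P_N$ onto the modes $|k|<N$ is of type 1 with $h=1/N$. Averaging over the squares of a grid of spacing $d$ is of type 1 with $h=d/\pi$. Both are orthogonal projections in $L^2$. Nodal interpolation is of type 2 \cite{AOT14}.

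\subsection{Background on the MHD equations}
We work on the periodic box $\Omega=[0,2\pi]^2$, with fields of mean zero. We measure $b$ in units of velocity, and choose the unit of time so that the viscosity $\nu$ and the magnetic diffusivity $\lambda$ satisfy $\min\{\nu,\lambda\}=1$. The equations are
\begin{subequations}\label{MHD}
\begin{align}
\partial_tu-\nu\Delta u+(u\cdot\nabla)u-(b\cdot\nabla)b&=-\nabla\mathcal P+f,\\
\partial_tb-\lambda\Delta b+(u\cdot\nabla)b-(b\cdot\nabla)u&=g,\\
\nabla\cdot u=\nabla\cdot b&=0.
\end{align}
\end{subequations}
Write $U=(u,b)$ and $F=(f,g)$. The forces are divergence free, have mean zero, and lie in $L^\infty(0,\infty;L^2)$. The Grashof number is
\[
G:=\limsup_{t\to\infty}\n{F(t)}_{L^2},
\]
which is comparable, with absolute constants, to the one in \cite{BHLP18}. Initial data in $H^1$ give a unique global strong solution, that is, one in $C([0,T];H^1)\cap L^2(0,T;H^2)$ for every $T$ \cite{ST83}.

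\section{Preliminaries}

\subsection*{Notation}
We give $\Omega$ total measure one. We write $\ip\cdot\cdot$ and $\n\cdot$ for the inner product and norm of $L^2$, and $\n\cdot_p$ for the $L^p$ norm. Pointwise norms are Euclidean. The letters $c,C$ denote positive constants, which are absolute unless stated otherwise. Let $\PP$ be the orthogonal projection onto divergence-free fields of mean zero. Put $\cA U=(-\nu\Delta u,-\lambda\Delta b)$ and
\begin{gather*}
B(U,U')=\big(\PP[(u\cdot\nabla)u'-(b\cdot\nabla)b'],\ \PP[(u\cdot\nabla)b'-(b\cdot\nabla)u']\big),\\
L_UU'=B(U,U')+B(U',U).
\end{gather*}
Then \eqref{MHD} reads $\partial_tU+\cA U+B(U,U)=F$. In the Els\"asser variables $U_\pm=u\pm b$,
\begin{equation}\label{Els}
\ip{B(U,U')}{U''}=\frac12\sum_\pm\ip{(U_\mp\cdot\nabla)U'_\pm}{U''_\pm}=-\ip{B(U,U'')}{U'}.
\end{equation}

Let $\gp=(-\partial_y,\partial_x)$, and for scalar functions set
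\[
J(\phi,\chi)=\gp\phi\cdot\nabla\chi,\qquad
\cN(\phi,\chi)=\Delta^{-1}\big(J(\phi,\Delta\chi)+J(\chi,\Delta\phi)\big).
\]
Stream functions always have mean zero. The curl of $(\gp\phi\cdot\nabla)\gp\phi$ is $J(\phi,\Delta\phi)$, and the commutator of the fields $\gp\phi$ and $\gp\chi$ is $\gp J(\phi,\chi)$. Hence, for $V=(\gp\Psi,\gp\alpha)$ and $W=(\gp\psi,\gp\theta)$,
\begin{equation}\label{stream}
L_VW=\big(\gp[\cN(\Psi,\psi)-\cN(\alpha,\theta)],\ \gp[J(\Psi,\theta)-J(\alpha,\psi)]\big).
\end{equation}

\subsection*{Inequalities}
Besides the inequalities of H\"older and Young, we use the following standard bounds for periodic functions of mean zero, usually without comment:
\begin{gather*}
\n\phi\le\n{\nabla\phi},\qquad \n{\nabla\phi}^2\le\n\phi\n{\Delta\phi},\qquad \n\phi_4^2\le C\n\phi\n{\nabla\phi},\\
\n\phi_\infty^2\le C\n\phi\n{\Delta\phi},\qquad \n\phi_\infty\le C\n{\nabla\phi}_4.
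\end{gather*}

\subsection*{The algorithms}
Fix a strong solution $U$ of \eqref{MHD}, the reference solution. We denote its approximation by $\Ut=(\ut,\bt)$, and the error by
\[
W=U-\Ut=(w,\beta)=(\gp\psi,\gp\theta).
\]
Each algorithm has the form
\begin{equation}\label{DA}
\partial_t\Ut+\cA\Ut+B(\Ut,\Ut)=F+\Gamma W,
\end{equation}
with $\Ut(0)\in H^1$ divergence free and of mean zero. It remains to specify the feedback $\Gamma$. Our main object is the following.

\begin{system}[Velocity only]\label{sys u}
Equation \eqref{DA} with $\Gamma W=\big(\mu\PP I_h(u-\ut),\,0\big)$.
\end{system}

More generally, a fixed combination $u+\sigma b$, $\sigma\in\mathbb R$, may be fed into the momentum equation.

\begin{system}[One combination]\label{sys sigma}
Equation \eqref{DA} with $\Gamma W=\big(\mu\PP I_h(w+\sigma\beta),\,0\big)$.
\end{system}

Next, let $\Pi$ be an orthogonal projection of $\mathbb R^4$, acting pointwise. We will use the coordinate projection $\Pi_\cO$ onto a set of components $\cO\subset\{u_1,u_2,b_1,b_2\}$, and the Els\"asser projection $\Pi_+W=\frac12(W_+,W_+)$.

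\begin{system}[Selected components]\label{sys comp}
Equation \eqref{DA} with $\Gamma W=\mu\PP I_h\Pi W$, where $I_h$ is a scalar interpolant applied to each component.
\end{system}

The two abridged algorithms of \cite{BHLP18} are the cases $\Pi=\Pi_{\{u_1,b_1\}}$ and $\Pi=\Pi_+$.

Finally, let $(\mu+\Delta)_+$ be the Fourier multiplier with symbol $\max\{\mu-|k|^2,0\}$. Let $m(t)=j$ on $[j^4,j^4+j]$ for $j=1,2,\dots$, and $m(t)=0$ elsewhere. Let $c_0$ be the absolute constant of Lemma \ref{lem nonlin} below.

\begin{system}[Adaptive]\label{sys adapt}
Equation \eqref{DA} with
\[
\Gamma W=\PP(\mu(t)+\Delta)_+\Pi_\cO W,\qquad \mu(t)=2c_0^2\n{\nabla\Ut(t)}^2+m(t).
\]
\end{system}

At time $t$, this algorithm reads only the modes $0<|k|^2<\mu(t)$ of the components in $\cO$. The number $n(t)$ of these wave vectors is at most $8\mu(t)$. No bound on the reference solution has to be supplied.

Local existence and uniqueness of strong solutions, and their continuation while the $H^1$ norm stays bounded, follow by the usual arguments \cite{AOT14,ST83}. Indeed, the feedback is locally Lipschitz from $H^1$ to $L^2$, except for type 2 interpolants. In that case we take $\mu h^2$ small, so that it is a small perturbation of $\cA$ plus a term of lower order. The bounds which make the solutions global are proved below.

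\section{Statements of the Results}

Throughout, $1\le R\le M$ are numbers such that
\begin{equation}\label{RM}
\n{U(t)}_\infty\le R,\qquad \n{\nabla U(t)}\le M\qquad(t\ge0).
\end{equation}
In our units, $R$ is a Reynolds number based on the fluid and Alfv\'en speeds. Condition \eqref{RM} does not restrict the solution. By Proposition \ref{prop bounds}, after a shift of the time origin \emph{every} strong solution satisfies it with
\begin{equation}\label{RG}
R=M=e^{C(1+G)}.
\end{equation}
We say that a system \emph{synchronizes} from $\Ut(0)$ if its strong solution is global and $\n{U(t)-\Ut(t)}_{H^1}\to0$ exponentially.

\subsection{Results for Type 1 Interpolants}

\begin{theorem}\label{thm u}
Let $I_h$ satisfy \eqref{I1}, and suppose that
\[
\mu\ge12R^4,\qquad \mu h^2\le1
\]
(so one may take $h\sim R^{-2}$). Then System \ref{sys u} synchronizes from every initial value, and
\begin{equation}\label{rate}
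\n{U(t)-\Ut(t)}\le 3R\,e^{-t/4}\n{U(0)-\Ut(0)}.
\end{equation}
\end{theorem}

For Fourier modes and volume elements, much coarser data suffice, and the gain has no upper limit.

\begin{theorem}\label{thm proj}
Let $I_h$ be an orthogonal projection in $L^2$ satisfying \eqref{I1}. The conclusions of Theorem \ref{thm u} hold whenever
\[
\mu\ge10R^4,\qquad h\le\frac1{3R}.
\]
\end{theorem}

Near the reference solution, a smaller gain is enough.

\begin{theorem}\label{thm local}
Let $I_h=P_N$, with $N\ge5R$ and $\mu\ge9R^2$. Then System \ref{sys u} synchronizes whenever $\n{U(0)-\Ut(0)}\le cR^{-3}$.
\end{theorem}

The next result is polynomial in the Grashof number.

\begin{theorem}\label{thm adapt}
Let $\cO=\{u_1,u_2\}$ or $\cO=\{u_1,b_1\}$. Then System \ref{sys adapt} synchronizes from every initial value. Its gain and its number of observed modes satisfy
\[
\limsup_{T\to\infty}\frac1T\int_0^T\big(\mu(t)+n(t)\big)\,dt\le CG^2.
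\]
\end{theorem}

Time-dependent determining wavenumbers with a bounded average were used in \cite{CDK18}, and other adaptive choices of the gain appear in \cite{HJ19,CFLS25}.

\subsection{Results for Type 2 Interpolants}

\begin{theorem}\label{thm T2}
Let $I_h$ satisfy \eqref{I2}. Consider either
\begin{enumerate}
\item[(a)] System \ref{sys sigma}, for any $\sigma\in\mathbb R$ (System \ref{sys u} is the case $\sigma=0$), or
\item[(b)] System \ref{sys comp}, with $\Pi=\Pi_+$, or with $\Pi=\Pi_\cO$ and $\cO$ containing $\{u_1,b_1\}$ or $\{u_2,b_2\}$.
\end{enumerate}
If $\mu\ge CM^{12}$ and $\mu h^2\le c$, then the system synchronizes whenever $\n{\nabla\Ut(0)}\le M$, in particular from $\Ut(0)=0$. By \eqref{RG}, one may take $h=e^{-C(1+G)}$. In case (a), the constants depend on $\sigma$ and $\sigma(\nu-\lambda)$.
\end{theorem}

\begin{remark}\label{rem gap}
For type 1 interpolants, \cite[Theorems 3.2 and 3.3]{BHLP18} state that the two abridged algorithms converge with constant parameters $\mu\sim G^6$ and $h\sim G^{-3}$. In the arXiv version, the proofs apply Gr\"onwall's lemma to a rate which is the minimum of two functions, and verify that each of the two has positive time average. This does not imply that the minimum has positive average. For instance, if $Z=100$ for one tenth of the time and $Z=0$ otherwise, then $20-Z$ has positive average but $\min\{1,20-Z\}$ does not. We have no counterexample to those statements, and we do not use them. Theorem \ref{thm adapt} avoids the difficulty by letting the gain follow the peaks of the enstrophy.
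\end{remark}

\subsection{Optimality}
We say that System \ref{sys u} \emph{fails at level $R$} if, for some smooth time-independent force, there are a steady solution $U$ of \eqref{MHD} with $\n U_\infty\le R$ and a corresponding steady solution $\Ut\ne U$ of \eqref{DA}.

\begin{theorem}\label{thm sharp}
Let $\nu=\lambda=1$, and let $\mu>0$ be arbitrary.
\begin{enumerate}
\item[(a)] For every $N$, System \ref{sys u} with $I_h=P_N$ fails at level $5\sqrt{1+\mu}$, for a force with $G\le7\sqrt{1+\mu}$.
\item[(b)] For every integer $N\ge1$, System \ref{sys u} with $I_h=P_N$ fails at level $5N$.
\item[(c)] For every $R\ge6$, there is a type 1 interpolant of finite rank, with $h\le CR^{-2}$, for which System \ref{sys u} fails at level $R$.
\end{enumerate}
In each case, the example can be chosen with $U-\Ut$ arbitrarily small.
\end{theorem}

Thus the resolutions in Theorems \ref{thm u} and \ref{thm proj}, and the bounds on $N$ and $\mu$ in Theorem \ref{thm local}, are optimal up to constants. Part (a) also shows that a constant gain must be at least of order $G^2$, which is the average gain in Theorem \ref{thm adapt}.

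Call a set of components $\cO$ \emph{sufficient} if, for every $M$, there are $\mu,h>0$ with the following property: System \ref{sys comp} with $\Pi=\Pi_\cO$ synchronizes for every $I_h$ satisfying \eqref{I1}, every force and reference solution satisfying \eqref{RM} with $R=M$, and every initial value with $\n{\nabla\Ut(0)}\le M$.

\begin{theorem}\label{thm class}
A set $\cO\subset\{u_1,u_2,b_1,b_2\}$ is sufficient if and only if it contains $\{u_1,u_2\}$, $\{u_1,b_1\}$ or $\{u_2,b_2\}$.
\end{theorem}

\subsection{Determining Interpolants}
Finitely many modes, volume elements or nodal values of the velocity also determine the long-time behavior of both fields, in the sense of Foias and Prodi \cite{FP67}.

\begin{theorem}\label{thm det}
Let $U$ and $\Ut$ be strong solutions of \eqref{MHD} with forces $F$ and $\tilde F$, where $U$ satisfies \eqref{RM}. Assume one of the following:
\begin{enumerate}
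\item[(a)] $I_h$ is of type 1 and $h\le1/(4R^2)$;
\item[(b)] $I_h$ is an orthogonal projection of type 1 and $h\le1/(3R)$;
\item[(c)] $I_h$ is of type 2 and $h\le e^{-C(1+G)}$.
\end{enumerate}
If $\n{F-\tilde F}\to0$ and $\n{I_h(u-\ut)}\to0$ as $t\to\infty$, then $\n{u-\ut}+\n{b-\bt}\to0$.
\end{theorem}

\section{Proofs of the Results}

We start with a bound on the reference solution and with the estimates for the nonlinear terms. Both are proved in the appendix. The first improves the bound $\n{\nabla U}^2\le CG^2e^{CG^4}$ used in \cite[Proposition 4.1]{BHLP18}.

\begin{proposition}[Upper Bounds on Solutions of the MHD]\label{prop bounds}
Every strong solution of \eqref{MHD} satisfies
\begin{gather}
\limsup_{T\to\infty}\frac1T\int_0^T\n{\nabla U}^2\,dt\le G^2,\label{avg}\\
\limsup_{t\to\infty}\big(\n{\nabla U(t)}+\n{U(t)}_\infty\big)\le e^{C(1+G)}.\label{sup}
\end{gather}
\end{proposition}

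\begin{lemma}\label{lem nonlin}
There is an absolute constant $c_0>0$ such that, for all pairs $V$ and $W=(\gp\psi,\gp\theta)$ of divergence-free $H^1$ fields of mean zero,
\begin{align}
|\ip{L_VW}{(-\Delta)^{-1}W}|&\le3\n V_\infty\n W\n\psi,\label{N1}\\
|\ip{L_VW}{(-\Delta)^{-1}W}|&\le c_0\n{\nabla V}\n W\n\psi,\label{N2}\\
|\ip{B(W,V)}W|&\le c_0\n{\nabla V}\n{\nabla W}\n{\Pi_{\{u_1,b_1\}}W}.\label{N3}
\end{align}
\end{lemma}

Each right-hand side contains an observed factor. Estimate \eqref{N3} removes the logarithms from the corresponding estimates in \cite{FLT16,BHLP18}.

Subtracting \eqref{DA} from \eqref{MHD} gives
\begin{equation}\label{err}
\partial_tW+\cA W+\Gamma W+\mathcal B=0,
\end{equation}
where the nonlinear term can be written in three ways:
\begin{equation}\label{forms}
\mathcal B=B(W,U)+B(\Ut,W)=L_UW-B(W,W)=L_{\Ut}W+B(W,W).
\end{equation}
By \eqref{Els}, $|\ip{\mathcal B}W|=|\ip{B(W,W)}U|\le\sqrt2R\n W\n{\nabla W}$. Therefore
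\begin{equation}\label{L2}
\dt\n W^2+\frac32\n{\nabla W}^2+2\ip{\Gamma W}W\le4R^2\n W^2.
\end{equation}
We also record that
\begin{equation}\label{lin}
\n{L_UW}\le C\big(\n U_\infty\n{\nabla W}+\n W_\infty\n{\nabla U}\big)\le CM\n W^{1/2}\n{\Delta W}^{1/2}.
\end{equation}

\subsection{Proofs of the Results for Type 1 Interpolants}
The first lemma reduces these results to convergence in $L^2$.

\begin{lemma}\label{lem H1}
Suppose that $2\ip{\Gamma W}W\ge-\n{\nabla W}^2$ and $\ip{\Gamma W}{\Delta W}\le K\n{\nabla W}\n{\Delta W}$ for a constant $K$. Then the solution of \eqref{DA} is global. If $\n W$ decays exponentially, so does $\n{\nabla W}$.
\end{lemma}

\begin{proof}
Let $X=\n{\nabla W}^2$. By \eqref{L2}, $\dt\n W^2+\frac12X\le4R^2\n W^2$. So $X$ is integrable on bounded subintervals of the interval of existence. By \eqref{Els},
\[
|\ip{B(W,W)}{\Delta W}|=\Big|\sum_j\ip{B(\partial_jW,W)}{\partial_jW}\Big|\le CX\n{\Delta W}.
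\]
Testing \eqref{err} with $-\Delta W$ and using \eqref{lin}, we get $X'\le K'(1+X)X$, with $K'$ depending on $K$ and $M$. Hence $X$ cannot blow up. Applying Gr\"onwall's inequality on $[s,t+1]$ and averaging over $s\in[t,t+1]$ gives
\[
X(t+1)\le\Big(\int_t^{t+1}X\Big)\exp\Big(K'+K'\int_t^{t+1}X\Big).
\]
By the first inequality of the proof, $\int_t^{t+1}X$ decays exponentially if $\n W$ does.
\end{proof}

The second lemma contains the main idea. Define
\[
\cE=\n W^2+8R^2\n\theta^2,\qquad\text{so that}\qquad\n W^2\le\cE\le9R^2\n W^2.
\]

\begin{lemma}\label{lem key}
Suppose that the magnetic component of $\Gamma W$ is zero. Then $\cE'+\frac12\cE\le0$ at almost every time at which
\begin{equation}\label{coer}
\n{\nabla w}^2+2\ip{\Gamma W}W\ge4R^2\n w^2+8R^4\n\psi^2.
\end{equation}
\end{lemma}

\begin{proof}
Write $b=\gp a$. The magnetic component of $\mathcal B$ is $\gp(\ut\cdot\nabla\theta+w\cdot\nabla a)$, and $w\cdot\nabla a=-b\cdot\nabla\psi$. Thus
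\[
\partial_t\theta-\lambda\Delta\theta+\ut\cdot\nabla\theta=b\cdot\nabla\psi.
\]
Testing with $\theta$ removes the transport term. Since $\n{\nabla\theta}=\n\beta$, we obtain
\begin{equation}\label{pot}
\frac12\dt\n\theta^2+\n\beta^2\le|\ip\psi{b\cdot\nabla\theta}|\le R\n\psi\n\beta.
\end{equation}
So $\dt\n\theta^2+\n\beta^2\le R^2\n\psi^2$. Multiply this by $8R^2$ and add \eqref{L2}:
\[
\cE'+\frac32\n{\nabla W}^2+4R^2\n\beta^2+2\ip{\Gamma W}W\le4R^2\n w^2+8R^4\n\psi^2.
\]
By \eqref{coer}, $\cE'+\frac12\n{\nabla W}^2+4R^2\n\beta^2\le0$. Poincar\'e's inequality finishes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm u}]
By \eqref{I1},
\[
2\mu\ip{I_hw}w\ge2\mu\n w^2-2\mu h\n{\nabla w}\n w\ge\mu\n w^2-\mu h^2\n{\nabla w}^2\ge12R^4\n w^2-\n{\nabla w}^2.
\]
As $\n\psi\le\n w$ and $R\ge1$, condition \eqref{coer} holds at all times, and Lemma \ref{lem key} gives \eqref{rate}. Lemma \ref{lem H1} applies with $K=\mu(1+h)$.
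\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm proj}]
Orthogonality gives $\ip{I_hw}w=\n{I_hw}^2$ and $\n w^2\le\n{I_hw}^2+h^2\n{\nabla w}^2$. It also gains a second power of $h$ in the estimate of $\psi$. Indeed, let $\phi=(-\Delta)^{-1}w$, so that $\n\phi\le\n{\nabla\phi}=\n\psi$. Then
\[
\n\psi^2=\ip w\phi=\ip{I_hw}\phi+\ip{w-I_hw}{\phi-I_h\phi}\le\big(\n{I_hw}+h^2\n{\nabla w}\big)\n\psi.
\]
The right-hand side of \eqref{coer} is therefore at most
\[
20R^4\n{I_hw}^2+(4R^2h^2+16R^4h^4)\n{\nabla w}^2\le2\mu\n{I_hw}^2+\tfrac{52}{81}\n{\nabla w}^2.
\]
We conclude by Lemmas \ref{lem key} and \ref{lem H1}, as before.
\end{proof}

For the next two theorems we use $Y=\n\psi^2+\n\theta^2=\ip W{(-\Delta)^{-1}W}$. Let $V$ be either $U$ or $\Ut$. Test \eqref{err} with $(-\Delta)^{-1}W$, use \eqref{forms}, and apply \eqref{N2} to $2B(W,W)=L_WW$. Since $\n\psi\le\n{\nabla W}$, we find
\begin{equation}\label{Hm1}
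Y'+2\n W^2+2\ip{\Gamma W}{(-\Delta)^{-1}W}\le2|\ip{L_VW}{(-\Delta)^{-1}W}|+c_0\n W\n{\nabla W}^2.
\end{equation}

\begin{lemma}\label{lem local}
Suppose that, for $t\ge t_1$, we have $\ip{\Gamma W}W\ge0$ and
\begin{equation}\label{Ygood}
Y'+\tfrac12\n W^2\le c_0\n W\n{\nabla W}^2.
\end{equation}
If $\n{W(t_1)}\le cR^{-3}$, then $\n W$ decays exponentially.
\end{lemma}

\begin{proof}
Let $S=\n W^2+16R^2Y\le17R^2\n W^2$. By \eqref{L2} and \eqref{Ygood},
\[
S'+\big(\tfrac32-16c_0R^2S^{1/2}\big)\n{\nabla W}^2+4R^2\n W^2\le0.
\]
For small $c$, we have $16c_0R^2S^{1/2}<1$ at $t_1$. As long as this holds, $S'+\frac14S\le0$. Hence it holds for all $t\ge t_1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm local}]
Use \eqref{Hm1} with $V=U$. On the left,
\[
\n w^2+2\mu\n{P_N\psi}^2\ge\min\{N^2,2\mu\}\n\psi^2\ge18R^2\n\psi^2.
\]
By \eqref{N1}, the first term on the right is at most $6R\n W\n\psi\le\frac12\n W^2+18R^2\n\psi^2$. So \eqref{Ygood} holds, and Lemmas \ref{lem local} and \ref{lem H1} apply.
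\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm adapt}]
The feedback is given by a nonnegative Fourier multiplier, so $\ip{\Gamma W}W\ge0$ and $\ip{\Gamma W}{\Delta W}\le0$. By Lemma \ref{lem H1}, the solution is global, and synchronization will follow from exponential decay of $\n W$. Let $\eta=\Pi_\cO W$. Since $|k|^2+\max\{\mu-|k|^2,0\}\ge\mu$,
\begin{equation}\label{adcoer}
\n{\nabla\eta}^2+\ip{\Gamma W}W\ge\mu(t)\n\eta^2.
\end{equation}

Suppose first that $\cO=\{u_1,b_1\}$. We have $\ip{\mathcal B}W=\ip{B(W,\Ut)}W$. By \eqref{adcoer}, \eqref{N3} and the definition of $\mu$,
\[
\dt\n W^2+\n{\nabla W}^2+\mu\n\eta^2\le2c_0\n{\nabla\Ut}\n{\nabla W}\n\eta\le\tfrac12\n{\nabla W}^2+\mu\n\eta^2.
\]
Thus $\n{W(t)}\le e^{-t/4}\n{W(0)}$.

Now let $\cO=\{u_1,u_2\}$, and use \eqref{Hm1} with $V=\Ut$. As in \eqref{adcoer}, we have $\n w^2+\ip{\Gamma W}{(-\Delta)^{-1}W}\ge\mu\n\psi^2$. By \eqref{N2}, the first term on the right of \eqref{Hm1} is at most $\frac12\n W^2+\mu\n\psi^2$. So \eqref{Ygood} holds for almost all $t$. By Lemma \ref{lem local}, it remains to find one time at which $\n W\le cR^{-3}$.

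By \eqref{adcoer} and Lemma \ref{lem key}, $\cE'+\frac12\cE\le0$ whenever $\mu(t)\ge12R^4$. Moreover,
\[
\n{\nabla\Ut}\ge\n W-\n U\ge\frac{\cE^{1/2}}{3R}-R.
\]
So there is a number $\cE_*$, depending only on $R$, such that $\mu\ge12R^4$ whenever $\cE\ge\cE_*$. It follows that $\cE(t)\le\max\{\cE(0),\cE_*\}$ for all $t$. For $j\ge12R^4$, the term $m$ ensures that $\mu\ge12R^4$ on $[j^4,j^4+j]$. Hence
\[
\cE(j^4+j)\le e^{-j/2}\max\{\cE(0),\cE_*\},
\]
and the required time is found by taking $j$ large.

In both cases $\n{\nabla W}\to0$, and $\int_0^Tm\le T^{3/4}$. By \eqref{avg}, the long-time average of $\mu$ is at most $2c_0^2G^2$. Finally, $n(t)\le8\mu(t)$.
\end{proof}

\subsection{Proofs of the Results for Type 2 Interpolants}

\begin{proof}[\bf Proof of Theorem \ref{thm T2}]
In case (a), set
\[
\eta=w+\sigma\beta,\qquad X=\n{\nabla\eta}^2+\kappa\n{\nabla\beta}^2,\qquad Q=\n\theta^2,
\]
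where $\kappa=1+\sigma^2(\nu-\lambda)^2$. In case (b), set $\eta=\Pi W$, $X=\n{\nabla W}^2$ and $Q=\n W^2$. In both cases, $X$ is comparable to $\n{\nabla W}^2$ and $Q\le\n W^2$. We claim that, if $\mu h^2$ is small enough, then
\begin{align}
X'+c_1\n{\Delta W}^2+(\mu-C_1X^2)\n{\nabla\eta}^2&\le C_1M^4\n W^2,\label{top}\\
Q'+c_1\n W^2&\le C_1M^2\n{\nabla\eta}^2+C_1\mu^{-1}\n{\Delta W}^2.\label{bottom}
\end{align}

In case (b), we will use the pointwise bound
\begin{equation}\label{struct}
|(W_\mp\cdot\nabla)W_\pm|\le C\big(|\eta||\nabla W|+|W||\nabla\eta|\big).
\end{equation}
This is clear for $\Pi=\Pi_+$. If $\cO\supset\{u_1,b_1\}$, each term $W_{\mp,i}\,\partial_iW_{\pm,j}$ with $i=1$ or $j=1$ contains an observed component. So does the remaining one, because $\partial_2W_{\pm,2}=-\partial_1W_{\pm,1}$. The case $\cO\supset\{u_2,b_2\}$ is symmetric.

\emph{Proof of \eqref{top}.} In case (b), test \eqref{err} with $-\Delta W$. In case (a), test the equation for $\eta$ with $-\Delta\eta$, and the equation for $\beta$ with $-\kappa\Delta\beta$. The dissipation is at least $c\n{\Delta W}^2$, since in case (a) it equals
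\[
\nu\n{\Delta\eta}^2+\sigma(\lambda-\nu)\ip{\Delta\beta}{\Delta\eta}+\kappa\lambda\n{\Delta\beta}^2\ge\tfrac12\n{\Delta\eta}^2+\n{\Delta\beta}^2.
\]
By \eqref{I2}, the feedback contributes
\[
\mu\ip{I_h\eta}{-\Delta\eta}\ge\frac\mu2\n{\nabla\eta}^2-\frac32\mu h^2\n{\Delta\eta}^2,
\]
and the last term is absorbed by the dissipation. By \eqref{lin}, the contribution of $L_UW$ is at most $CM\n W^{1/2}\n{\Delta W}^{3/2}$.

The contribution of $B(W,W)$ is at most
\begin{equation}\label{cubic}
C\int_\Omega\Big(\big(|\eta||\nabla W|+|W||\nabla\eta|\big)|\nabla^2W|+|\nabla W|^2|\nabla\eta|\Big).
\end{equation}
In case (b), this follows from \eqref{Els} and \eqref{struct}. In case (a), the term tested with $\Delta\beta$ is
\[
(w\cdot\nabla)\beta-(\beta\cdot\nabla)w=(\eta\cdot\nabla)\beta-(\beta\cdot\nabla)\eta,
\]
and in the terms tested with $\Delta\eta$ we integrate by parts once. Now \eqref{cubic} is bounded by
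\[
C\n{\nabla\eta}_4\n{\nabla W}\n{\Delta W}\le CX^{1/2}\n{\nabla\eta}^{1/2}\n{\Delta W}^{3/2}.
\]
Young's inequality gives \eqref{top}.

\emph{Proof of \eqref{bottom}.} In case (a), use \eqref{pot}. Since $\ip\theta{b\cdot\nabla\theta}=0$, we may replace $\psi$ there by $\psi+\sigma\theta$, which is the stream function of $\eta$. Thus $Q'+\n\beta^2\le M^2\n{\nabla\eta}^2$. This suffices, because $\n W^2\le C(\n\beta^2+\n{\nabla\eta}^2)$.

In case (b), test \eqref{err} with $W$. By \eqref{struct},
\[
|\ip{\mathcal B}W|=|\ip{B(W,W)}U|\le CM\n{\nabla\eta}\n{\nabla W}.
\]
For $\mu h^2\le1$, the feedback satisfies
\[
-\mu\ip{I_h\eta}\eta\le\frac\mu4\n{\eta-I_h\eta}^2\le\n{\nabla\eta}^2+\mu^{-1}\n{\Delta\eta}^2.
\]
These two bounds give \eqref{bottom}.

\emph{Conclusion.} Let $\cF=X+c_1^{-1}(C_1+1)M^4Q$. There is a constant $C_2$ such that $\cF\le C_2M^6$ whenever $\n{\nabla W}\le2M$, and in particular at $t=0$. Let $\mu\ge CM^{12}$, with $C$ large. As long as $\cF\le2C_2M^6$, inequalities \eqref{top} and \eqref{bottom} give
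\begin{equation}\label{Fdec}
\cF'+\frac{c_1}2\n{\Delta W}^2+M^4\n W^2\le0.
\end{equation}
So $\cF$ never exceeds its initial value, the solution is global, and $\cF'+c\cF\le0$.
\end{proof}

\subsection{Proofs of the Optimality Results}
Because the nonlinearity is quadratic, a neutral mode of the linearized problem yields an exact counterexample. Suppose that $\Gamma$ is linear, and that smooth time-independent fields $V$ and $W\ne0$ satisfy
\begin{equation}\label{kernel}
\cA W+L_VW+\Gamma W=0.
\end{equation}
For $\epsilon>0$, put
\begin{equation}\label{mid}
U=V+\epsilon W,\qquad\Ut=V-\epsilon W,\qquad F=\cA U+B(U,U).
\end{equation}
Then $\cA\Ut+B(\Ut,\Ut)=F-2\epsilon(\cA W+L_VW)=F+\Gamma(U-\Ut)$. So $U$ is a steady solution of \eqref{MHD}, and $\Ut\ne U$ is a steady solution of the nudged system.

The mode in the next lemma is a periodic version of the marginal tearing mode \cite{FKR63}.

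\begin{lemma}\label{lem tear}
Let $\Gamma W=(\Gamma_1w,\Gamma_2\beta)$, where $\Gamma_1,\Gamma_2$ are Fourier multipliers with bounded, even, nonnegative scalar symbols $\gamma_1,\gamma_2$, and $\gamma_2(0,1)=0$. Then \eqref{kernel} has a smooth solution $W\ne0$ for $V=(0,A\gp\sin(x+y))$ and some $A>0$ with
\[
A^2\le10\lambda\big(\nu+\gamma_1(1,0)\big).
\]
\end{lemma}

\begin{proof}
We work with real functions of mean zero. Let $\alpha=A\sin(x+y)$. Then $\Delta\alpha=-2\alpha$ and $J(\alpha,\cdot)=AD$, where $D=\cos(x+y)(\partial_y-\partial_x)$ is antisymmetric. Put $K=-\Delta(-\nu\Delta+\Gamma_1)$ and $H=-\lambda\Delta+\Gamma_2$. By \eqref{stream}, equation \eqref{kernel} is equivalent to
\[
K\psi=-AD(\Delta+2)\theta,\qquad H\theta=AD\psi.
\]
Eliminating $\theta$, we must solve
\[
K\psi=A^2T\psi,\qquad T=D^*(\Delta+2)H^{-1}D.
\]
The operator $(\Delta+2)H^{-1}$ is bounded and self-adjoint, and $DK^{-1/2}$ is compact. So $K^{-1/2}TK^{-1/2}$ is compact and self-adjoint. For $\psi_0=\cos x$, we have $D\psi_0=\frac12(\sin(2x+y)-\sin y)$, and hence
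\[
\ip{T\psi_0}{\psi_0}=\frac18\Big(\frac1\lambda-\frac3{5\lambda+\gamma_2(2,1)}\Big)\ge\frac1{20\lambda},\qquad
\ip{K\psi_0}{\psi_0}=\frac{\nu+\gamma_1(1,0)}2.
\]
Therefore $K^{-1/2}TK^{-1/2}$ has an eigenvalue $\tau\ge[10\lambda(\nu+\gamma_1(1,0))]^{-1}$. Take $A=\tau^{-1/2}$. The resulting $\psi$ is smooth, because $K^{-1}T$ gains two derivatives.
\end{proof}

For this $V$, we have $B(V,V)=0$, $\n V=A$ and $\n V_\infty=\n{\nabla V}=\sqrt2A$.

\begin{proof}[\bf Proof of Theorem \ref{thm sharp}]
(a) Apply Lemma \ref{lem tear} with $\Gamma_1=\mu P_N$ and $\Gamma_2=0$, so that $A^2\le10(1+\mu)$. As $\epsilon\to0$ in \eqref{mid}, we have $\n U_\infty\to\sqrt2A<5\sqrt{1+\mu}$ and $\n F\to2A<7\sqrt{1+\mu}$.

(b) The same construction with $\Gamma=0$ gives two distinct steady solutions of \eqref{MHD}, with the same force and with $\n U_\infty\le5$. Replace $U,\Ut,F$ by $NU(N\cdot)$, $N\Ut(N\cdot)$, $N^3F(N\cdot)$. These again solve \eqref{MHD}. They have no modes with $|k|<N$, so the feedback vanishes.

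(c) If $5\sqrt{1+\mu}\le R$, use (a) with $N\ge R^2$. Otherwise, let $n=\lfloor R^2/9\rfloor\ge4$, and note that $\mu\ge cn$. We construct an approximate neutral mode with a large gradient, and let the interpolant cancel the remainder. Put
\[
\Lambda=1-\partial_x^2,\qquad\gamma=\cos x+\cos nx,\qquad e=\cos x\cos nx,\qquad\varphi=1+\frac e{2n}.
\]
Let $V=(0,\gp\alpha)$, where $\alpha=\alpha(x)$ and $\alpha'=\sqrt n\,\gamma$. Then $\n V_\infty\le2\sqrt n<R$. Define $W$ by
\[
\psi=\varphi(x)\sin y,\qquad\theta=\sqrt n\,\Lambda^{-1}(\gamma\varphi)\cos y.
\]
By \eqref{stream}, $\cA W+L_VW=(\gp(r\sin y),0)$, where
\[
r=\Lambda\varphi+n\Lambda^{-1}\big(\gamma^2\varphi+\gamma''\Lambda^{-1}(\gamma\varphi)\big).
\]

The function $\gamma\varphi$ equals $(1+\frac1{4n})\cos x$ plus five cosines with bounded coefficients and frequencies at least $n-2$. So, uniformly in $x$,
\[
\Lambda^{-1}(\gamma\varphi)=\Big(\frac12+\frac1{8n}\Big)\cos x+O(n^{-2}).
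\]
Since $\gamma''=-\cos x-n^2\cos nx$, it follows that
\[
r=1+\Big[\frac1{2n}\Lambda-\Big(\frac{n^3}2+\frac{n^2}8\Big)\Lambda^{-1}\Big]e+n\Lambda^{-1}r_0,\qquad\n{r_0}_\infty\le C.
\]
The frequencies of $e$ are $n\pm1$. There the symbol of $\Lambda$ is $n^2+O(n)$, so the symbol of the operator in brackets is $O(1)$. Consequently $\n r_{H^1}\le Cn$. From the definition of $\psi$, we also have $\n w\le C$ and $\n{\nabla w}\ge cn$.

Now define
\[
I_h\phi=P_{2n}\phi-\frac{\ip{\nabla\phi}{\nabla w}}{\n{\nabla w}^2}\Big(w+\frac1\mu\gp(r\sin y)\Big).
\]
As $\mu\ge cn$, this operator satisfies \eqref{I1} with $h\le C/n\le CR^{-2}$. Also $P_{2n}w=w$, so $\mu I_hw=-\gp(r\sin y)$. Thus \eqref{kernel} holds, and \eqref{mid} with small $\epsilon$ gives the example.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm class}]
A set containing one of the three pairs either equals $\{u_1,u_2\}$, or contains $\{u_1,b_1\}$ or $\{u_2,b_2\}$. It is sufficient by Theorem \ref{thm u} or Theorem \ref{thm T2}(b).

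Every other set is contained in $\{u_1,b_2\}$, $\{u_2,b_1\}$ or $\{b_1,b_2\}$. Suppose that $\cO\subset\{u_1,b_2\}$. Given $\mu$ and $h$, take $I_h=P_N$ with $N\ge1/h$. On divergence-free fields, the maps $w\mapsto\PP(w_1,0)$ and $\beta\mapsto\PP(0,\beta_2)$ are the multipliers $k_2^2/|k|^2$ and $k_1^2/|k|^2$. So Lemma \ref{lem tear} applies with $\gamma_1(1,0)=\gamma_2(0,1)=0$. By \eqref{mid}, synchronization fails for $M=5\sqrt{\lambda\nu}$, whatever $\mu$ and $h$ are. Exchanging $x$ and $y$ settles the case $\cO\subset\{u_2,b_1\}$.

For $\cO\subset\{b_1,b_2\}$, we follow \cite[Section 5]{BHLP18} and take $b=\bt=g=0$, so that the feedback vanishes. By Yudovich's theorem \cite{Yud65}, steady solutions of the Navier--Stokes equations bifurcate from the Kolmogorov flow on a torus which is twice as long in the flow direction. After rescaling and periodic extension, this gives two distinct smooth steady solutions on $\Omega$ with the same force. Take these as $u$ and $\ut$.
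\end{proof}

\subsection{Determining Interpolants}

\begin{proof}[\bf Proof of Theorem \ref{thm det}]
As in \cite{BHLP18}, we deduce this from a perturbed nudging estimate. For any $\mu$, the difference $W=U-\Ut$ solves \eqref{err} with the feedback of System \ref{sys u} and the right-hand side
\[
\delta=F-\tilde F+(\mu\PP I_hw,0),\qquad\n{\delta(t)}\to0.
\]
In cases (a) and (b), take $\mu=12R^4$. Then \eqref{coer} holds, as shown in the proofs of Theorems \ref{thm u} and \ref{thm proj}. The proof of Lemma \ref{lem key} now gives
\[
\cE'+\tfrac12\cE\le2\n\delta\n W+16R^2\n\delta\n\theta\le\tfrac14\cE+CR^2\n\delta^2,
\]
and so $\cE\to0$.

In case (c), the two forces have the same Grashof number. For large $t$, both solutions therefore satisfy \eqref{RM} with $M$ as in \eqref{RG}, and $\cF\le C_2M^6$. With $\mu=CM^{12}$, inequality \eqref{Fdec} holds with right-hand side $C\n\delta(\n{\Delta W}+M^4\n W)$. Hence $\cF'+c\cF\le CM^4\n\delta^2$, and $\cF\to0$.
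\end{proof}

\section{Concluding Remarks}
In two dimensions, velocity data recover the magnetic field, while magnetic data need not recover the velocity. The source of this asymmetry is \eqref{pot}: without an error in the velocity, nothing sustains an error in the magnetic potential. The argument has no analogue in three dimensions, where a prescribed flow can act as a dynamo.

Two questions are not settled here. First, the smallest gain which guarantees convergence from \emph{every} initial value is only located between the orders $R^2$ and $R^4$. Second, with constant parameters, our resolution is optimal in terms of $R$ but exponential in terms of $G$. One would like the constant values $\mu\sim G^2$ and $h\sim G^{-1}$ to suffice. Theorem \ref{thm adapt} reaches these values only on time average. Constant parameters of polynomial size would follow from Theorems \ref{thm u} and \ref{thm T2} if \eqref{sup} could be replaced by a polynomial bound. We do not know whether such a bound is true.

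\section{Appendix}

\begin{proof}[\bf Proof of Proposition \ref{prop bounds}]
The energy inequality $\dt\n U^2+\n{\nabla U}^2\le\n F^2$ gives \eqref{avg}.

For \eqref{sup}, we use a Fourier weight which grows so slowly that the nonlinearity almost conserves the weighted energy. This is in the spirit of the small H\"older exponents used for the critical SQG equation in \cite{CTV15}. For $L\ge1$, define
\[
\rho(s)=\rho_L(s)=\begin{cases}L/(L-\ln s),&1\le s\le e^{L-1},\\ Le^{1-L}s,&s\ge e^{L-1}.\end{cases}
\]
Then $\rho$ is increasing, $\rho(s)/s$ is nonincreasing, and
\begin{equation}\label{rho}
Le^{1-L}s\le\rho(s)\le s,\qquad s\rho'(s)\le\frac{\rho(s)^2}L.
\end{equation}
For $L\ge2$, we also have $\rho_{L-1}(s)\le\rho_L(es)\le e\rho_L(s)$. Write $\rho_k=\rho(|k|)$, and let $\rho U$ have Fourier coefficients $\rho_k\hat U_k$. We claim that
\begin{equation}\label{flux}
|\ip{B(U,U)}{\rho^2U}|\le\frac{c_*}L\n{\rho U}\n{\nabla\rho U}^2\qquad(U\in H^2),
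\end{equation}
where $c_*\ge1$ is absolute.

By \eqref{Els}, it is enough to estimate $\ip{(z\cdot\nabla)z'}{\rho^2z'}$ for $z=U_\mp$ and $z'=U_\pm$. All sums below are over nonzero $p,k,q\in\mathbb Z^2$ with $p+k+q=0$. Since $\hat z_p\cdot k=-\hat z_p\cdot q$, pairing $(k,q)$ with $(q,k)$ gives
\[
\ip{(z\cdot\nabla)z'}{\rho^2z'}=i\sum_{|k|<|q|}(\hat z_p\cdot k)(\hat z'_k\cdot\hat z'_q)(\rho_q^2-\rho_k^2).
\]
For $|k|<|q|$, integrating the last inequality in \eqref{rho} yields
\[
|k|\Big(\frac1{\rho_k}-\frac1{\rho_q}\Big)\le\frac{|k|}L\ln\frac{|q|}{|k|}\le\frac{|q|-|k|}L\le\frac{|p|}L.
\]
Moreover, $|p|\rho_q\le2|q|\rho_p$. This follows from the monotonicity of $\rho(s)/s$ if $|p|\le|q|$, and from that of $\rho$ if $|q|<|p|\le2|q|$. Therefore
\[
|k|(\rho_q^2-\rho_k^2)\le\frac2L|p|\rho_k\rho_q^2\le\frac4L|q|\rho_p\rho_k\rho_q.
\]
Let $\phi$ be the real function with $\hat\phi_k=\rho_k|\hat U_k|$. Our sum is bounded by
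\[
\frac CL\sum|q|\hat\phi_p\hat\phi_k\hat\phi_q=\frac CL\ip{\phi^2}{(-\Delta)^{1/2}\phi}\le\frac CL\n\phi_4^2\n{\nabla\phi}\le\frac CL\n\phi\n{\nabla\phi}^2.
\]
This proves \eqref{flux}.

Let $G_1=1+G$, and consider only times so large that $\n F\le G_1$. Put $y_L=\n{\rho_LU}$ and $d_L=\n{\nabla\rho_LU}\ge y_L$. Testing \eqref{MHD} with $\rho_L^2U$, and using $\rho_L(s)\le s$ for the force, we get
\[
\frac12\dt y_L^2+d_L^2\le\frac{c_*}Ly_Ld_L^2+G_1d_L.
\]
While $y_L\le L/(4c_*)$, this implies $\dt y_L^2+y_L^2\le2G_1^2$. Let $L_0=\lceil16c_*G_1\rceil$. For $L\ge L_0$ we have $L/(4c_*)\ge4G_1$, and so
\begin{equation}\label{trap}
y_L<\frac L{4c_*}\ \text{ at some time}\quad\Longrightarrow\quad\limsup_{t\to\infty}y_L\le\sqrt2\,G_1.
\end{equation}

Since $y_L\le\n{\nabla U}$, the hypothesis of \eqref{trap} holds for some large integer $L$. If it holds for an integer $L>L_0$, then $\limsup y_{L-1}\le e\sqrt2\,G_1<4G_1$, so it holds for $L-1$. By downward induction, it holds for $L_0$. Now \eqref{rho} gives
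\[
\limsup_{t\to\infty}\n{\nabla U}\le\frac{e^{L_0-1}}{L_0}\sqrt2\,G_1\le e^{CG_1}.
\]

Finally, $\n{e^{-s\cA}V}_\infty\le Cs^{-3/4}\n V_{4/3}$ for $0<s\le1$, and $\n{B(U,U)}_{4/3}\le C\n{\nabla U}^2$. Duhamel's formula on $[t-1,t]$ yields
\[
\n{U(t)}_\infty\le CG_1+C\sup_{[t-1,t]}\big(\n{\nabla U}+\n{\nabla U}^2\big),
\]
which completes the proof of \eqref{sup}.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lem nonlin}]
We may assume that $V=(\gp\Psi,\gp\alpha)$ and $W$ are smooth.

\emph{Proof of \eqref{N1}.} The first component of $L_VW$ is $\PP$ applied to the divergence of a tensor of norm at most $2|V||W|$. It contributes at most $2\n V_\infty\n W\n\psi$. By \eqref{stream}, the second contributes $-\ip{J(\alpha,\psi)}\theta=\ip{J(\alpha,\theta)}\psi$, which is at most $\n V_\infty\n W\n\psi$ in absolute value.

For the other two estimates we use a form of Schur's test. Let $\omega\ge0$ be a function of the nonzero triples $p+q+k=0$. Call $\omega$ \emph{admissible} if the triples split into finitely many sets, on each of which $\sum\omega^2$ is uniformly bounded when a designated one of the three indices is held fixed. Then, for nonnegative sequences,
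\begin{equation}\label{Schur}
\sum\omega\,a_pa'_qa''_k\le C\n a_{\ell^2}\n{a'}_{\ell^2}\n{a''}_{\ell^2}.
\end{equation}
Indeed, if the designated index is $k$, the sum over that set is at most $(\sum\omega^2(a''_k)^2)^{1/2}(\sum a_p^2(a'_q)^2)^{1/2}$.

\emph{Proof of \eqref{N2}.} Since $|p\times q|=|q\times k|=|k\times p|$, the function $\omega=|p\times q|/(|p||q||k|)$ is at most $1/\max\{|p|,|q|\}$. Holding the longer of $p,q$ fixed shows that it is admissible. This gives Wente's inequality \cite{Wen69},
\begin{equation}\label{Wente}
|\ip{J(\phi,\chi)}{\chi'}|\le C\n{\nabla\phi}\n{\nabla\chi}\n{\nabla\chi'}.
\end{equation}
Expanding $\Delta J(\phi,\chi)$ by the product rule shows that
\[
\cN(\phi,\chi)=J(\phi,\chi)-2\sum_j\Delta^{-1}\partial_jJ(\partial_j\phi,\chi).
\]
Insert this in \eqref{stream}. The terms
\[
\ip{J(\Psi,\psi)-J(\alpha,\theta)}\psi+\ip{J(\Psi,\theta)-J(\alpha,\psi)}\theta
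\]
sum to zero, and we are left with
\[
\ip{L_VW}{(-\Delta)^{-1}W}=2\sum_j\ip{J(\partial_j\Psi,\psi)-J(\partial_j\alpha,\theta)}{\partial_j\Delta^{-1}\psi}.
\]
Now \eqref{N2} follows from \eqref{Wente}.

\emph{Proof of \eqref{N3}.} By \eqref{Els}, it suffices to prove that, for $\zeta=\gp\phi$ and $\xi=\gp\chi$,
\begin{equation}\label{aniso}
|\ip{(\zeta\cdot\nabla)z}\xi|\le C\n{\nabla z}\big(\n{\zeta_1}\n{\nabla\xi}+\n{\nabla\zeta}\n{\xi_1}\big).
\end{equation}
The left-hand side is at most
\[
\sum|q\times k||k||\hat z_p||\hat\phi_q||\hat\chi_k|=\sum\omega\,|p||\hat z_p|\big(|q_2||k|^2+|q|^2|k_2|\big)|\hat\phi_q||\hat\chi_k|,
\]
where
\[
\omega=\frac{|q\times k|\,|k|}{|p|\big(|q_2||k|^2+|q|^2|k_2|\big)}.
\]
The triples with $q_2=k_2=0$ contribute nothing and are omitted. By \eqref{Schur}, we only need to show that $\omega$ is admissible. We use the two bounds
\[
|q\times k|\le|p||k|,\qquad|q\times k|\le|q_2||k|+|q_1||k_2|.
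\]

If $|k|\le2|q|$, they give $\omega\le4/(|q_2|+|k_2|)$ and $\omega\le2/|p|$, respectively. Hence $\omega\le6/(|p_1|+|q_2|+|k_2|)$. On the set $|q_2|\le|k_2|$, hold $k$ fixed. Then
\[
\sum\omega^2\le36(2|k_2|+1)\sum_{p_1\in\mathbb Z}(|p_1|+|k_2|)^{-2}\le C.
\]
On the set $|k_2|<|q_2|$, hold $q$ fixed and argue in the same way.

If $|k|>2|q|$, then $|p|\ge|k|/2$, and the second bound gives
\[
\omega\le\frac2{|k|}+\frac{2|q_1|}{|q_2||k|+q_1^2}.
\]
Hold $k$ fixed. The squares of the first term have a bounded sum over $|q|<|k|/2$. The second term vanishes if $q_1=0$, and otherwise
\[
\sum_{q_2\in\mathbb Z}\frac{q_1^2}{(|q_2||k|+q_1^2)^2}\le\frac1{q_1^2}+\frac2{|k|}.
\]
This has a bounded sum over $0<|q_1|<|k|/2$. So $\omega$ is admissible, and \eqref{aniso} follows.
\end{proof}

\end{document}
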